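\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\title{A short construction of degeneracies in quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Steimle's theorem that a semisimplicial set with fillers for inner horns carries degeneracies as soon as every vertex has an idempotent self-equivalence. One explicit sequence of horn fillings shows that such an object is the target of a trivial fibration from a simplicial set, and the target of any such map is isomorphic to a simplicial subset of the source. The argument covers the relative form of the theorem and carries over to other categories.
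\end{abstract}

\maketitle

\section{Statement of the results}

A semisimplicial set has face operators but no degeneracy operators; a \emph{simplicial structure} on it is a choice of degeneracies which makes it a simplicial set. Rourke and Sanderson \cite[Theorem 5.7]{RS} used PL topology to find such a structure under the Kan condition, and McClure \cite{McC} gave a combinatorial proof. Steimle \cite{St} extended the result to \emph{quasi-semicategories}, the semisimplicial sets in which all inner horns have fillers. The purpose of this note is to simplify the proof of his theorem.

We write $\Lambda^m_j\subset\partial\Delta^m\subset\Delta^m$ for the semisimplicial horn, boundary and simplex. An edge $e$ with $d_1e=x$ and $d_0e=y$ is written $e\colon x\to y$.

\begin{definition}[\cite{St}]\label{def:equivalence}
Let $e$ be an edge of a semisimplicial set $X$.
\begin{enumerate}
\item We call $e$ \emph{idempotent} if some $2$-simplex has all three faces equal to $e$.
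\item We call $e$ an \emph{equivalence} if, for all $m\geq2$, the horns $\Lambda^m_0\to X$ with first edge $e$ and the horns $\Lambda^m_m\to X$ with last edge $e$ have fillers.
\end{enumerate}
\end{definition}

\begin{theorem}[Steimle]\label{thm:existence}
Suppose that for each vertex $x$ of a quasi-semicategory $X$ an idempotent equivalence $e(x)\colon x\to x$ has been chosen. Then there is a simplicial structure on $X$ with $s_0x=e(x)$ for all $x\in X_0$.
\end{theorem}

We prove this in the relative form \cite[Theorem 2.1]{St}, restated as Theorem \ref{thm:relative} below. The two other results announced in \cite[Section 1]{St} come with it.

\begin{corollary}[Rourke--Sanderson]\label{cor:Kan}
If all horns in a semisimplicial set $X$ have fillers, then $X$ admits a simplicial structure.
\end{corollary}

\begin{theorem}[Steimle]\label{thm:uniqueness}
Any two simplicial structures on a quasi-semicategory define categorically equivalent quasi-categories.
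\end{theorem}

Steimle's proof, like McClure's, builds the operators $s_k$ one at a time. For each $k$, one induction produces a provisional operator and a second produces an operator of degree two which corrects it. Both inductions need a case-by-case check that the prescribed faces form a horn, and a check that the values forced on degenerate simplices are consistent. The variant of Abouzaid and Blumberg \cite[Proposition 6.13]{AB} adapts this argument, and Oldervoll's work on semisimplicial spaces \cite{Old} uses the theorem as an input.

Here the horn filling is separated from the simplicial identities. We first lift simplices of $X$ to a simplicial set $Z$ which is given in advance (Lemma \ref{lem:lift}). Every horn that occurs is the restriction of a map already constructed, so there are no horn equations to check, and degenerate simplices need no special treatment. We then find a copy of $X$ inside $Z$ (Lemma \ref{lem:select}), from which $X$ inherits the simplicial identities. Neither step uses any outside result.

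The ingredients have precedents. The object $Z$ is a variant of the cofree simplicial set on $X$, which appears in this context in work of Harpaz \cite{Har} and Sattler \cite{Sat}. Lemma \ref{lem:lift} is related to the comparisons of marked semisimplicial and simplicial sets by Henry \cite[Section 5.5]{Hen} and Sattler; its proof may be seen as an explicit form of arguments with joins and cones like those in \cite{Sat}. The two kinds of horns in that proof descend from the two fillings of McClure and Steimle. Lemma \ref{lem:select} imitates the classical construction of minimal fibrations \cite[Section I.10]{GJ}.

Section \ref{sec:proof} contains the proofs of the three statements above. Section \ref{sec:general}, which is not needed for them, treats semisimplicial objects in other categories.

\section{The relative theorem}\label{sec:proof}

Fix a semisimplicial map $p\colon X\to Y$. By a \emph{horn problem} we mean a map $\Lambda^m_j\to X$ together with an extension of its image in $Y$ to $\Delta^m$; a solution is a filler in $X$ lying over this extension. The map $p$ is an \emph{inner fibration} if all problems with $0<j<m$ are solvable, and a \emph{Kan fibration} if all problems with $m\geq1$ are. An edge $e$ is \emph{$p$-cocartesian} if all problems with $j=0$, $m\geq2$ and first edge $e$ are solvable, and \emph{$p$-cartesian} if all problems with $j=m\geq2$ and last edge $e$ are. When $Y$ is simplicial, $e\colon x\to x$ is \emph{$p$-idempotent} if some $2$-simplex over $s_0s_0p(x)$ has all three faces equal to $e$.

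\begin{theorem}[Steimle]\label{thm:relative}
Let $p\colon X\to Y$ be an inner fibration and $A\subset X$ a semisimplicial subset. Suppose given simplicial structures on $A$ and $Y$ for which $p|_A$ is simplicial. Suppose also given, for each $x\in X_0$, a $p$-idempotent, $p$-cartesian and $p$-cocartesian edge $e(x)\colon x\to x$ over $s_0p(x)$, with $e(x)=s_0x$ if $x\in A_0$.

Then $X$ has a simplicial structure with $s_0=e$ on $X_0$, for which $p$ and the inclusion of $A$ are simplicial.
\end{theorem}

\begin{addendum}\label{addendum}
For a Kan fibration $p$ the edges $e(x)$ need not be given: there is always a simplicial structure on $X$ for which $p$ and the inclusion of $A$ are simplicial.
\end{addendum}

Taking $A$ empty and $Y$ terminal gives Theorem \ref{thm:existence} and Corollary \ref{cor:Kan}. For Theorem \ref{thm:uniqueness} we recall the deduction in \cite{St}. Let $C$ and $C'$ be simplicial structures on $S$, and let $J$ be the nerve of the groupoid with two uniquely isomorphic objects $0,1$. Degenerate edges of a quasi-category are equivalences in the sense of Definition \ref{def:equivalence}, by \cite{Joyal}. So Theorem \ref{thm:relative} applies to the projection $p\colon S\times J\to J$, with $A=(C\times\{0\})\sqcup(C'\times\{1\})$ and $e=s_0$. It makes $p$ a simplicial map with fibres $C$ and $C'$. Edges whose first component is an equivalence are $p$-cartesian, so $p$ is a cartesian fibration. The pull-back of a categorical equivalence along a cartesian fibration is a categorical equivalence \cite[3.3.1.3]{HTT}; hence both fibres are equivalent to the total space.

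\medskip

We turn to the proof of Theorem \ref{thm:relative}. A \emph{word} in a totally ordered alphabet is a finite, non-empty, weakly increasing sequence of letters. Words form a semisimplicial set: the $m$-simplices are the words of length $m+1$, and $d_i$ deletes the letter in position $i\in\{0,\dots,m\}$. Let $W^n$ be the semisimplicial set of words in $[n]=\{0,\dots,n\}$, and put $\iota_n=01\cdots n$. An $m$-simplex $w$ of $W^n$ is the same as a monotone map $[m]\to[n]$, so it acts as an operator $w^*$ on the $n$-simplices of any simplicial set.

Let $Z_n$ be the set of semisimplicial maps $\varphi\colon W^n\to X$ such that
\begin{align}
p\varphi(w)&=w^*p\varphi(\iota_n) &&\text{for all words } w,\label{eq:overY}\\
\varphi(kk)&=e(\varphi(k)) &&\text{for all letters } k.\label{eq:unit}
\end{align}
For a monotone map $\theta$ into $[n]$ put $(\theta^*\varphi)(w)=\varphi(\theta\circ w)$. This preserves both conditions and makes $Z$ a simplicial set. Evaluation defines a semisimplicial map
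\[\eps\colon Z\to X,\qquad \eps(\varphi)=\varphi(\iota_n).\]
By \eqref{eq:overY} the composite $p\eps$ is simplicial, and by \eqref{eq:unit} we have $\eps s_0=e\eps$ on $Z_0$. Sending $a\in A_n$ to the map $w\mapsto w^*a$ identifies $A$ with a simplicial subset of $Z$, on which $\eps$ is the inclusion into $X$.

Call a semisimplicial map a \emph{trivial fibration} if it has the right lifting property for $\partial\Delta^n\subset\Delta^n$, for all $n\geq0$.

\begin{lemma}\label{lem:lift}
The map $\eps\colon Z\to X$ is a trivial fibration.
\end{lemma}

\begin{proof}
We are given $x\in X_n$ and a lift of its boundary to $Z$. The lift of $d_ix$ prescribes $\varphi$ on the words which omit the letter $i$, and these prescriptions agree on overlaps. Put $\varphi(\iota_n)=x$. We have to extend $\varphi$ to an element of $Z_n$. Note that if $n>0$, then \eqref{eq:unit} holds already.

Enlarge the alphabet to $0<0'<1<1'<\dots<n<n'$, and let $\bar w$ be the word $w$ with its primes erased. Call $w$ \emph{full} if $\bar w$ contains each of $0,\dots,n$. For $w$ not full, put $\varphi(w)=\varphi(\bar w)$. Now $\varphi$ is a map on the semisimplicial set $D$ consisting of $\iota_n$ and the non-full words, and it satisfies
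\begin{equation}\label{eq:invariant}
p\varphi(w)=\bar w^*p(x).
\end{equation}
We will enlarge $D$ by attaching horns, preserving \eqref{eq:invariant}.

Call a word \emph{special} if it has the form
\[t=u\,k^a\,k'\,v\qquad(0\leq k\leq n,\ a\geq1),\]
where $k^a$ stands for $a$ copies of $k$, the string $u$ consists of the letters $0,\dots,k-1$, each occurring at least once, and $v=(k+1)\cdots n$. (Thus $u$ is empty if $k=0$, and $v$ is empty if $k=n$.) We single out one face of $t$:
\[t^\circ=\begin{cases}u\,k'\,v&\text{if }a=1,\\ u\,k^a\,v&\text{if }a\geq2.\end{cases}\]
The word $t^\circ$ is not special and determines $t$, and neither $t$ nor $t^\circ$ is in $D$. Every word of $W^n$ outside $D$ is of the form $t^\circ$, with $k$ its largest repeated letter.

List the special words by increasing length, and those of the same length by increasing $k$, breaking ties arbitrarily. The faces of $t$ are as follows.
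\begin{itemize}
\item Deleting a letter of $u$ or $v$ gives a non-full word or a shorter special word.
\item If $a\geq2$, deleting a $k$ gives a shorter special word, and deleting $k'$ gives $t^\circ$.
\item If $a=1$, deleting $k$ gives $t^\circ$, and deleting $k'$ gives $ukv$. The latter is either $\iota_n$, or $r^\circ$ for a special word $r$ with the same length as $t$ and a smaller value of $k$.
\end{itemize}
So if we go through the list, adjoining $t$ and $t^\circ$ to $D$ at each step, then on reaching $t$ all its faces are present except for one, $d_jt=t^\circ$. The restriction of $\varphi$ to these faces and the simplex $\bar t^{\,*}p(x)$ form a horn problem. We let $\varphi(t)$ be a solution and put $\varphi(t^\circ)=d_j\varphi(t)$. At the end, $\varphi$ is defined on all of $W^n$.

It remains to see that solutions exist. The horn is inner unless the deleted letter is the first or last letter of $t$. In these cases it is, respectively, a left horn with first edge $\varphi(00')$ or a right horn with last edge $\varphi(nn')$. If $n>0$, all horns have dimension at least $2$, and the word $kk'$ is not full. So $\varphi(kk')=\varphi(kk)=e(\varphi(k))$, which is $p$-cocartesian and $p$-cartesian, as needed.

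If $n=0$, the list is $00',\,000',\,0000',\dots$. We solve the first problem by $e(x)$, and the second by a $2$-simplex exhibiting $e(x)$ as $p$-idempotent. Then $\varphi(00)=e(x)$, so \eqref{eq:unit} holds. All further horns are right horns with $p$-cartesian last edge $e(x)$.
\end{proof}

\begin{example*}
For an edge $x$, the list begins with $00'1$, $011'$, $000'1$, $0011'$, $0111'$. The corresponding new faces are $0'1$, $01'$, $001$, $001'$, $011$. The values $\varphi(001)$ and $\varphi(011)$ are the candidates for $s_0x$ and $s_1x$.
\end{example*}

The second step makes no reference to horns or to the definition of $Z$.

\begin{lemma}\label{lem:select}
Let $\eps\colon Z\to X$ be a trivial fibration from a simplicial set to a semisimplicial set, injective on a simplicial subset $A\subset Z$. Then there is a simplicial subset $M\subset Z$ containing $A$ which $\eps$ maps isomorphically onto $X$.
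\end{lemma}

\begin{proof}
We use the classical fact that degenerate simplices $s_iy$ and $s_jy'$ with the same faces are equal. For $i=j$ this is seen by applying $d_i$. For $i<j$ we have $y=d_is_jy'=s_{j-1}d_iy'$, so $s_iy=s_js_id_iy'$, and we are back in the first case.

Suppose that $M$ has been constructed in degrees below $n$, closed under the face and degeneracy operators within that range. Put
\[L=A_n\cup\bigcup_{0\leq i<n}s_i(M_{n-1})\subset Z_n.\]
By the simplicial identities in $Z$, the faces of elements of $L$ lie in $M_{n-1}$.

We claim that $\eps$ is injective on $L$. If $z,z'\in L$ have the same image, then they have the same faces, because $\eps$ is injective on $M_{n-1}$. If both are degenerate, they are therefore equal. Otherwise one of them, say $z'$, lies in $A$. Then so does $z$, since $z=s_iy$ implies $y=d_iz=d_iz'\in A$. Hence again $z=z'$.

The boundary of any $x\in X_n\setminus\eps(L)$ lifts uniquely to $M$. As $\eps$ is a trivial fibration, we can choose $z_x\in Z_n$ over $x$ with this boundary. Let $M_n$ consist of $L$ and the $z_x$. It maps bijectively to $X_n$, which completes the induction.
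\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
By the two lemmas, $\eps$ restricts to an isomorphism $M\to X$ for a simplicial subset $A\subset M\subset Z$. Transport the simplicial structure of $M$ to $X$. Then $A$ is a simplicial subset, $p$ is simplicial because $p\eps$ is, and $s_0=e$ on $X_0$ because $\eps s_0=e\eps$.
\end{proof}

\begin{proof}[Proof of the Addendum]
Omit \eqref{eq:unit} from the definition of $Z$. All horn problems in the proof of Lemma \ref{lem:lift} are now solvable by hypothesis, and Lemma \ref{lem:select} applies as before.
\end{proof}

\section{A generalization to other categories}\label{sec:general}

The same two steps work in the setting of \cite[Section 3]{St}. Let $\calc$ be a category with all limits and a class of \emph{cofibrations} satisfying the following axioms.
\begin{description}
\item[A] Every split monomorphism is a cofibration.
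\item[B] For finitely many cofibrations $B_i\to T$, the colimit $\bigcup B_i$ of the $B_i$ and their pairwise pull-backs $B_i\times_TB_j$ exists, and $\bigcup B_i\to T$ is a cofibration.
\end{description}
An \emph{acyclic fibration} is a map with the right lifting property for all cofibrations. For a semisimplicial object $X$ and a semisimplicial set $K$, let $X(K)$ represent the functor sending $T$ to the set of maps $K\to\calc(T,X)$. A map $p\colon X\to Y$ is an inner fibration (a Kan fibration) if
\[X_m\to X(\Lambda^m_j)\times_{Y(\Lambda^m_j)}Y_m\]
is an acyclic fibration for all inner horns (all horns). For $j=m\geq2$ this is a map over $X_1$ via the last edge, and $e\colon X_0\to X_1$ is $p$-cartesian if these maps pull back along $e$ to acyclic fibrations. Using $j=0$ and the first edge defines $p$-cocartesian.

\begin{theorem}\label{thm:general}
Let $p\colon X\to Y$ be an inner fibration, and let $f\colon A\to X$ be a monic cofibration in each degree. Suppose that $A$, $Y$ and $pf$ are simplicial. Let $e\colon X_0\to X_1$ be $p$-cartesian and $p$-cocartesian with $d_0e=d_1e=\id$, and let $\sigma\colon X_0\to X_2$ satisfy
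\[d_0\sigma=d_1\sigma=d_2\sigma=e,\qquad p\sigma=s_0s_0p,\qquad \sigma f=fs_0s_0.\]
Then $X$ has a simplicial structure with $s_0=e$ on $X_0$, for which $p$ and $f$ are simplicial. If $p$ is a Kan fibration, a structure making $p$ and $f$ simplicial exists without $e$ and $\sigma$ being given.
\end{theorem}

\begin{proof}
Equations \eqref{eq:overY} and \eqref{eq:unit} cut out subobjects $Z_n$ of $X(W^n)$; in the Kan case we omit \eqref{eq:unit}. As before we obtain a simplicial object $Z$, a map $\eps\colon Z\to X$, and a simplicial map $g\colon A\to Z$ with $\eps g=f$.

For $n>0$ the map $Z_n\to P_n:=Z(\partial\Delta^n)\times_{X(\partial\Delta^n)}X_n$ is an acyclic fibration. Indeed, given a cofibration $B\to T$, a map $T\to P_n$ and a lift $\psi\colon B\to Z_n$, run the proof of Lemma \ref{lem:lift} in $\calc(T,X)$. The hypotheses allow us to choose each $\varphi(t)$ so that it restricts to $\psi(\bar t)$ on $B$. For $n=0$ do the same with the cofibration $A_0\to X_0$, with $x=\id$ and $\psi=g$, taking $e$ and $\sigma$ as the first two solutions if they are given. This yields a section $\rho_0\colon X_0\to Z_0$ of $\eps$ with $\rho_0f=g$.

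In place of $M$ we construct sections $\rho_n$ of $\eps$ which commute with faces and satisfy $\rho_nf=g$ and $\rho_ns_i=s_i\rho_{n-1}$, where $s_i\colon X_{n-1}\to X_n$ is defined as $\eps s_i\rho_{n-1}$. Suppose this is done in degrees below $n$. The maps $s_i$ are split by $d_i$, so their union with $f\colon A_n\to X_n$ is a cofibration $B\to X_n$. The injectivity of $\eps$ on $L$ in the proof of Lemma \ref{lem:select}, applied to $\calc(T,Z)$ for all $T$, shows that the maps $s_i\rho_{n-1}$ and $g$ agree on pairwise pull-backs. So they define a map $B\to Z_n$. Since the faces of $L$ lie in $M_{n-1}$, it lies over the map $X_n\to P_n$ given by the $\rho_{n-1}d_i$ and the identity. Let $\rho_n$ be a diagonal in the resulting square.

The monomorphism $\rho$ commutes with all faces and degeneracies, so $X$ is a simplicial object. The remaining claims follow from $p=p\eps\rho$, $\rho f=g$ and $\eps s_0=e\eps$.
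\end{proof}

\begin{remark*}
The condition $\sigma f=fs_0s_0$ is not listed in \cite[Theorem 3.2]{St}, although the proof there uses it. For sets it can be arranged vertex by vertex. In general the conclusion provides such a $\sigma$, namely $s_0s_0$, and the condition cannot be dropped.

To see this, let $\calc$ be simplicial sets with the monomorphisms as cofibrations. Write $\Delta[n]$ for the simplicial $n$-simplex and $I=\Delta[1]$. Choose a simply connected simplicial abelian group $K$ and a map $\gamma\colon I\times\Delta[1]\to K$ which vanishes on the boundary and is non-zero in $\pi_2K$. Take $Y$ terminal, $X_n=\Map(\Delta[n],K)\times I$, $A_n=\{0\}\times\partial I$ and $e(c,\tau)=(c+\gamma(\tau,-),\tau)$. Then $p$ is a Kan fibration and $ef=fs_0$. Three copies of $\gamma$ define a map $I\times\partial\Delta[2]\to K$, and any extension to $I\times\Delta[2]$ gives a $\sigma$ with all faces $e$. Extensions exist since $\pi_1K=0$. But a $\sigma$ with $\sigma f=fs_0s_0$ would give an extension vanishing on $\partial I\times\Delta[2]$, forcing $[\gamma]-[\gamma]+[\gamma]=0$.
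\end{remark*}

\end{document}
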